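\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\W{{\mathcal W}}
\newcommand\I{{\mathcal I}}
\newcommand\D{{\mathcal D}}
\newcommand\cP{{\mathcal P}}
\newcommand\Hh{{\mathrm H}}
\newcommand\GW{{\mathbf{GW}}}
\newcommand\KL[1]{\mathrm{D_{KL}}(#1\,\|\,\gamma)}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal reverse logarithmic Sobolev inequalities for low-complexity functions in Gaussian space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We improve the reverse logarithmic Sobolev inequality of Eldan and Ledoux to a dimension-free inequality with optimal constants. When the gradients lie in a convex set $K$, the complexity term is the logarithm of the Wills functional of $K/\sqrt e$. For every $K$ and every lower bound on the Laplacian, we find the largest possible deficit up to a universal factor. We also give the asymptotically exact bound in terms of the Gaussian-width and the dimension.
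\end{abstract}

\section{A sharp reverse logarithmic Sobolev inequality}\label{sec.1}

Eldan \cite{E18} discovered that the Gaussian logarithmic Sobolev inequality can be reversed for functions whose gradient ranges over a small set, and Eldan and Ledoux \cite{EL20} gave this principle a dimension-free form. The purpose of this note is to find its optimal form. We begin with their results.

Let $\gamma$ be the standard Gaussian measure on $\R^n$. For a probability measure $d\nu=e^fd\gamma$, the relative entropy, the Fisher information and the deficit are
$$
\KL\nu=\int f\,d\nu,\qquad \I(\nu)=\int|\nabla f|^2d\nu,\qquad
\delta(\nu)=\frac12\,\I(\nu)-\KL\nu .
$$
Gross's inequality states that $\delta(\nu)\ge0$. Throughout, $K\subset\R^n$ is non-empty, compact and convex, and $\cP(K)$ is the set of those $\nu$ for which $f$ is Lipschitz with $\nabla f\in K$ almost everywhere. The complexity $\D(\nu)$ is the Gaussian-width
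$$
\GW(K)=\int\sup_{z\in K}\,\langle x,z\rangle\,d\gamma(x)
$$
of the smallest such $K$. Let $M=M(\nu)$ be the least constant such that $\Delta f\ge-M$ in the sense of distributions. It is non-negative because $\nabla f$ is bounded. We also use
$$
\kappa(\nu)=\int\langle x,\nabla f\rangle\,d\nu-\I(\nu),
$$
which equals $\int\Delta f\,d\nu$ for smooth $f$, by integration by parts.

Mollifying $f$ and renormalizing keeps $\nu$ in $\cP(K)$, does not increase $M$, and makes all derivatives of positive order bounded. The entropy, the information and $\kappa$ pass to the limit by dominated convergence. The statements below are therefore the same for smooth and for Lipschitz functions, and $-\kappa(\nu)\le M$ always holds.

The main theorem of \cite{EL20} is the inequality
\begin{equation}\label{eq.el1}
\delta(\nu)\le M+\D(\nu).
\end{equation}
The same paper contains two refinements, which to our knowledge are still the best available. The first, \cite[Theorem 3]{EL20}, reads
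\begin{equation}\label{eq.el2}
\delta(\nu)\le-\frac12\,\kappa(\nu)+\frac12\,\D(\nu)\le\frac12\,M+\frac12\,\D(\nu).
\end{equation}
The second is implicit in one of the proofs of \eqref{eq.el1}, and does not need the convexity of $K$:
\begin{equation}\label{eq.el3}
\delta(\nu)\le-\kappa(\nu)+\log\W(K)\le M+\log\W(K).
\end{equation}
Here
$$
\W(K)=\int e^{Z_K}d\gamma,\qquad
Z_K(x)=\sup_{z\in K}\Big[\langle x,z\rangle-\frac12|z|^2\Big]=\frac12|x|^2-\frac12\dist(x,K)^2,
$$
is the Wills functional in its Gaussian normalization. By Hadwiger's formula \cite{H75},
\begin{equation}\label{eq.hadwiger}
\W(K)=\sum_{j=0}^n(2\pi)^{-j/2}\,V_j(K),
\end{equation}
where $V_j$ is the $j$-th intrinsic volume. The terms $j=0$ and $j=1$ are $1$ and $\GW(K)$. The functional $\W$ is translation invariant and multiplicative on products, and $\log\W(K)\le\GW(K)$ \cite{McM91,V96}. See \cite{M25} for its description by covering numbers and local widths.

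Our main result is the following.

\begin{theorem}\label{thm.main}
For every $\nu\in\cP(K)$,
\begin{equation}\label{eq.main}
\frac12\,\I(\nu)\le\KL\nu+\frac12\,M+\log\W\Big(\frac K{\sqrt e}\Big).
\end{equation}
Both constants are optimal: given $\alpha,\lambda>0$, the inequality $\delta(\nu)\le\alpha M+\log\W(\lambda K)$ holds for all $n$, $K$ and $\nu\in\cP(K)$ if and only if $\alpha\ge1/2$ and $\lambda\ge1/\sqrt e$.
\end{theorem}

Every term of \eqref{eq.main} is additive on products. The theorem improves both error terms of \eqref{eq.el1}, and both terms of the last bound in \eqref{eq.el3}. It has the same coefficient of $M$ as \eqref{eq.el2}, with a complexity term that can be exponentially smaller. For $K=[-R,R]^n$ the width is $nR\sqrt{2/\pi}$, whereas the last term of \eqref{eq.main} is $n\log(1+2R/\sqrt{2\pi e})$. For small sets \eqref{eq.el2} is the better bound, and it is improved in Theorem~\ref{thm.width} below.

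Inequality \eqref{eq.main} follows from the endpoint $\beta=1/2$ of a family of inequalities with the averaged Laplacian. These come with a lower bound for each individual set. Let
$$
C_\beta(K)=\sup_{\nu\in\cP(K)}\big[\delta(\nu)+\beta\,\kappa(\nu)\big]
$$
be the best constant $C$ in the inequality $\frac12\I(\nu)\le\KL\nu-\beta\int\Delta f\,d\nu+C$ on $\cP(K)$.

\begin{theorem}\label{thm.beta}
For every $\beta\ge1/2$ and every $K$,
\begin{equation}\label{eq.beta}
\log\W(\beta K)\le C_\beta(K)\le\log\W(e^{\beta-1}K).
\end{equation}
Moreover, whenever $K$ is not a point,
\begin{equation}\label{eq.limits}
\lim_{r\to0}\frac{C_\beta(rK)}{\log\W(\beta rK)}=1,\qquad
\lim_{r\to\infty}\big[C_\beta(rK)-\log\W(e^{\beta-1}rK)\big]=0 .
\end{equation}
\end{theorem}

For $\beta=1$ the upper bound is \eqref{eq.el3}. For $0<\beta<1/2$, Theorem~\ref{thm.main} excludes any bound $C_\beta(K)\le\log\W(\lambda K)$. The function $r\mapsto\log\W(rK)$ is concave and vanishes at $0$ (see Section~\ref{sec.3}), so for $\beta=1/2$ the two bounds in \eqref{eq.beta} differ by a factor of at most $2/\sqrt e<1.22$. We do not determine the exact value of $C_{1/2}(K)$ for a fixed $K$.

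As in \cite{EL20}, the case $\beta=1/2$ is a statement about the differential entropy $\Hh$. Indeed, $\int(|x|^2-n)\,d\nu=\int\langle x,\nabla f\rangle\,d\nu$, so that
\begin{equation}\label{eq.entropy}
\Hh(\nu)-\Hh(\gamma)=\frac12\int\langle x,\nabla f\rangle\,d\nu-\KL\nu=\delta(\nu)+\frac12\,\kappa(\nu).
\end{equation}

\begin{corollary}
For every $\nu\in\cP(K)$,
$$
e^{\Hh(\nu)}\le\sum_{j=0}^n(2\pi e)^{(n-j)/2}\,V_j(K).
$$
None of the $n+1$ coefficients can be lowered, even if the others are raised.
\end{corollary}

The inequality combines \eqref{eq.hadwiger}, \eqref{eq.beta} and \eqref{eq.entropy}. The optimality of the $j$-th coefficient is the second limit in \eqref{eq.limits} for a set of dimension $j$. When $n=1$ and $\nu$ is a mixture of translates of $\gamma$, this is McKellips' bound for the amplitude-constrained Gaussian channel \cite{McK04,TKB17}.

Return now to the pointwise hypothesis $\Delta f\ge-M$. One may ask whether, for some sets, a notion of complexity much smaller than $\log\W$ would suffice. Apart from the trivial bound by the diameter, the answer is no.

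\begin{theorem}\label{thm.order}
There is a universal $c>0$ such that, for every $K$ and every $M\ge0$,
$$
cA\le\sup\big\{\delta(\nu)\,;\ \nu\in\cP(K),\ M(\nu)\le M\big\}\le A,
$$
where $A=\min\{\diam(K)^2,\ M+\log\W(K)\}$.
\end{theorem}

The new part here is the lower bound, since \eqref{eq.el3} is enough for the upper one. Our last statement uses only the original parameters $M$ and $\D(\nu)$, together with the dimension.

\begin{theorem}\label{thm.width}
For every $\nu$ with $\D(\nu)<\infty$,
\begin{equation}\label{eq.width}
\frac12\,\I(\nu)\le\KL\nu+\frac12\,M+n\arsinh\Big(\frac{\D(\nu)}{2n}\Big),
\end{equation}
and $M$ may be replaced by $-\kappa(\nu)$. The bound is asymptotically exact: for all $m\ge0$ and $w>0$,
\begin{equation}\label{eq.exact}
\lim_{n\to\infty}\frac1n\,\sup\big\{\delta(\nu)\,;\ M(\nu)\le mn,\ \D(\nu)\le wn\big\}=\frac m2+\arsinh\frac w2 ,
\end{equation}
where the supremum is over measures on $\R^n$.
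\end{theorem}

Since $\arsinh u<u$ for $u>0$, this is strictly stronger than \eqref{eq.el2} unless $f$ is affine. Section~\ref{sec.2} contains the proofs of the upper bounds, and Section~\ref{sec.3} the matching constructions.

\section{Weighted couplings along the F\"ollmer process}\label{sec.2}

Following \cite{E18,EL20}, we use the F\"ollmer process \cite{F85} of $\nu$. The facts we need may be found in \cite{L13} and \cite[Section 3]{ELS20}, and hold for smooth $f$ with $\I(\nu)<\infty$. There are a Brownian motion $(B_t)$ for a filtration $(\mathcal F_t)$ and an adapted process
$$
X_t=B_t+\int_0^tv_s\,ds,\qquad t\in[0,1],
$$
such that $X_1$ has law $\nu$ and, given $X_1$, the path is a Brownian bridge from $0$ to $X_1$. The drift is a square integrable martingale, $dv_t=Q_t\,dB_t$, with
$$
v_1=\nabla f(X_1),\qquad \E\int_0^1|v_t|^2dt=2\,\KL\nu .
$$
In particular, if $\nu\in\cP(K)$, then $v_t\in K$ for every $t$.

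We also use the easy half of the variational formula of Bou\'e--Dupuis and Borell \cite{BD98,B00,L13}. If $F$ is a continuous function on path space with at most quadratic growth, and $(u_t)$ is adapted and square integrable, then
\begin{equation}\label{eq.bd}
\log\E\,e^{F(B)}\ge\E\,F\Big(B+\int_0^\cdot u_t\,dt\Big)-\frac12\,\E\int_0^1|u_t|^2dt .
\end{equation}

Everything will be expressed through the non-increasing, absolutely continuous function
$$
q(t)=\E\langle X_1,v_1\rangle-\E|v_t|^2=\kappa(\nu)+\E|v_1-v_t|^2 .
$$
By the preceding facts,
\begin{equation}\label{eq.q1}
q(1)=\kappa(\nu),\qquad\int_0^1q\,dt=2\,\delta(\nu)+\kappa(\nu).
\end{equation}
Since $\E(X_t\,|\,X_1)=tX_1$, we also have
$$
\int_0^t\E\Tr Q_s\,ds=\E\langle v_1,B_t\rangle=t\,\E\langle v_1,X_1\rangle-\int_0^t\E|v_s|^2ds=\int_0^tq\,ds .
$$
Hence, for almost every $t$, with $|Q_t|$ the Hilbert--Schmidt norm,
\begin{equation}\label{eq.q2}
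\E\Tr Q_t=q(t),\qquad\E|Q_t|^2=-q'(t).
\end{equation}

The proof of \eqref{eq.el2} in \cite{EL20} pairs $v_1$ with $B_1$. We pair instead two weighted integrals, $\int p\,dv$ and $\int g\,dB$. A decreasing weight $p$ damps the late fluctuations of the drift, and convexity keeps the damped process in $K$.

\begin{proof}[Proof of the upper bound in \eqref{eq.beta}]
Let $\nu\in\cP(K)$ be smooth. Put $b=2(1-\beta)\le1$ and $\lambda=e^{\beta-1}$, and for $t\in[0,1]$ set
$$
g(t)=\sqrt{(1-bt)\,e^{-bt}},\qquad p(t)=\sqrt{(1-bt)\,e^{bt}},\qquad
\sigma(t)=\int_0^tg^2ds=t\,e^{-bt}.
$$
Then
\begin{equation}\label{eq.weights}
\sigma(1)=\lambda^2,\qquad gp=1-bt,\qquad\sigma p^2=t(1-bt).
\end{equation}
Moreover $p(0)=1$ and $(p^2)'=-b^2te^{bt}\le0$. The martingale
$$
U_t=v_0+\int_0^tp(s)\,dv_s=p(t)\,v_t+\int_0^t\big(-p'(s)\big)\,v_s\,ds
$$
is therefore an average of the points $v_s$, and takes its values in $K$.

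The vector $\lambda^{-1}\int_0^1g\,dB$ has law $\gamma$. Thus $\W(\lambda K)=\E\,e^{F(B)}$, where
$$
F(\omega)=\sup_{z\in K}\Big[\Big\langle z,\int_0^1g\,d\omega\Big\rangle-\frac{\lambda^2}2\,|z|^2\Big].
$$
The integral is defined pathwise since $g$ is monotone. Apply \eqref{eq.bd} with $u_t=g(t)U_t$, and choose $z=U_1$ in the supremum. As $\lambda^2=\int_0^1g^2dt$, this gives
\begin{align*}
\log\W(\lambda K)
&\ge\E\Big\langle U_1,\int_0^1g\,dB\Big\rangle
+\int_0^1g^2\,\E\Big[\langle U_1,U_t\rangle-\frac12|U_1|^2-\frac12|U_t|^2\Big]dt\\
&=\E\Big\langle U_1,\int_0^1g\,dB\Big\rangle-\frac12\int_0^1g^2\,\E|U_1-U_t|^2\,dt .
\end{align*}
By It\^o's isometry and \eqref{eq.q2}, the first term equals $\int_0^1gpq\,dt$, and $\E|U_1-U_t|^2=-\int_t^1p^2q'ds$. Fubini's theorem, \eqref{eq.weights} and an integration by parts now yield
\begin{align*}
\log\W(\lambda K)
&\ge\int_0^1(1-bt)\,q\,dt+\frac12\int_0^1t(1-bt)\,q'\,dt\\
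&=\frac12\int_0^1q\,dt+\frac{1-b}2\,q(1).
\end{align*}
By \eqref{eq.q1}, the last expression is $\delta(\nu)+\beta\,\kappa(\nu)$.
\end{proof}

Taking $\beta=1/2$ and using $-\kappa(\nu)\le M$ proves \eqref{eq.main}, and with it the ``if'' part of Theorem~\ref{thm.main}. The upper bound in Theorem~\ref{thm.order} follows as well, because $2\delta(\nu)=\int_0^1\E|v_1-v_t|^2dt\le\diam(K)^2$.

The argument does not require a bounded gradient. Let $f$ be smooth with $\I(\nu)<\infty$, and let $\psi:\R^n\to[0,\infty)$ be convex. In the definition of $F$, replace the constraint $z\in K$ by the penalty $-\psi(z)$. Jensen's inequality gives $\E\psi(U_1)\le\sup_t\E\psi(v_t)\le\E\psi(v_1)$, and the rest is unchanged. Thus, for $\beta\ge1/2$ and $\lambda=e^{\beta-1}$,
$$
\delta(\nu)+\beta\,\kappa(\nu)\le\int\psi(\nabla f)\,d\nu
+\log\int\exp\Big(\sup_{z\in\R^n}\Big[\lambda\langle x,z\rangle-\frac{\lambda^2}2|z|^2-\psi(z)\Big]\Big)d\gamma(x).
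$$

\begin{proof}[Proof of \eqref{eq.width}]
For a non-zero $g\in L^2([0,1])$, the vector $\|g\|_2^{-1}\int_0^1g\,dB$ has law $\gamma$. By \eqref{eq.q2},
\begin{equation}\label{eq.gq}
\int_0^1gq\,dt=\E\Big\langle v_1,\int_0^1g\,dB\Big\rangle\le\|g\|_2\,\D(\nu).
\end{equation}
Set $h=\frac1{2n}\int_0^1q\,dt$, so that $nh=\delta(\nu)+\frac12\kappa(\nu)$. We must show that $2n\sinh h\le\D(\nu)$, and may assume $h>0$.

By \eqref{eq.q2} and the Cauchy--Schwarz inequality, $q^2\le-nq'$ (compare \cite[Section 4]{ELS20}). Hence $y(t)=\exp\big(\frac1n\int_0^tq\,ds\big)$ is concave. It lies above its chord $y_0(t)=1+(e^{2h}-1)t$, with equality at $0$ and $1$. Take $g=y_0'/y_0$, which is decreasing. Then
$$
\int_0^1g\Big(\frac qn-g\Big)dt=\int_0^1g\,\Big(\log\frac y{y_0}\Big)'dt=-\int_0^1g'\,\log\frac y{y_0}\,dt\ge0 .
$$
Together with \eqref{eq.gq}, this gives $n\|g\|_2\le\D(\nu)$. Finally $\|g\|_2^2=(e^{2h}-1)^2e^{-2h}=4\sinh^2h$.
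\end{proof}

\section{Optimality}\label{sec.3}

The basic example is the measure
$$
d\nu_K=\W(K)^{-1}e^{Z_K}\,d\gamma ,
$$
known from the study of intrinsic volumes \cite{LMNPT20} and from universal coding \cite{M25}. The function $Z_K$ is convex and its gradient is the projection onto $K$. Thus $\nu_K\in\cP(K)$ and $M(\nu_K)=0$.

Put $L(r)=\log\W(rK)$ for $r\ge0$. Since $(x,r)\mapsto\dist(x,rK)^2$ is convex, Pr\'ekopa's theorem shows that $L$ is concave (cf.\ \cite{AHY21}). Integrating the identity $Z_K=\langle x,\nabla Z_K\rangle-\frac12|\nabla Z_K|^2$ against $\nu_K$ gives $\delta(\nu_K)+\kappa(\nu_K)=L(1)$. Next, the derivative of $Z_{rK}(x)=r^2Z_K(x/r)$ at $r=1$ is
$$
2Z_K-\langle x,\nabla Z_K\rangle=\langle x,\nabla Z_K\rangle-|\nabla Z_K|^2 .
$$
Consequently
\begin{equation}\label{eq.nuK}
\kappa(\nu_K)=L'(1),\qquad\delta(\nu_K)=L(1)-L'(1).
\end{equation}
For a segment of length $\sqrt{2\pi}\,u$, formula \eqref{eq.hadwiger} gives $L(r)=\log(1+ru)$.

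\begin{proof}[End of the proof of Theorem \ref{thm.beta}]
By \eqref{eq.nuK} and concavity,
\begin{equation}\label{eq.lower}
C_\beta(K)\ge L(1)+(\beta-1)L'(1)\ge L(\beta),
\end{equation}
which completes \eqref{eq.beta}. The function $e^{L}$ is a polynomial of degree $k=\dim K$. Hence $rL'(r)\to k$ and $L(e^{\beta-1}r)-L(r)\to(\beta-1)k$ as $r\to\infty$. The first inequality in \eqref{eq.lower}, applied to $rK$, reads $C_\beta(rK)\ge L(r)+(\beta-1)rL'(r)$, and the second limit in \eqref{eq.limits} follows.

For the first limit, let $\nu\in\cP(rK)$. Since $q$ is non-increasing, \eqref{eq.q1} and \eqref{eq.gq} with $g=1$ give
$$
\delta(\nu)+\beta\,\kappa(\nu)=\frac12\int_0^1q\,dt+\Big(\beta-\frac12\Big)q(1)\le\beta\int_0^1q\,dt\le\beta r\,\GW(K).
$$
On the other hand, $L(\beta r)=\beta r\,\GW(K)+O(r^2)$ by \eqref{eq.hadwiger}.
\end{proof}

For the pointwise quantity $M$, convex functions are not enough, because they waste the gap between $-\kappa(\nu)$ and $M$. The next construction spends this gap on a fast oscillation in one additional variable. The oscillation creates Fisher information at a bounded cost in entropy. We write $B_2^k$ for the Euclidean unit ball of $\R^k$.

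\begin{proposition}\label{prop.tensor}
Let $K_0\subset\R^k$, and let $\nu_0=e^{f_0}\gamma\in\cP(K_0)$ with $f_0$ convex. Let $m\ge0$ and $\varepsilon>0$, and set
$$
K_N=(K_0+\varepsilon B_2^k)^N\times[-N^{2/3},N^{2/3}]\subset\R^{kN+1}.
$$
For all large $N$ there is $\nu\in\cP(K_N)$ with $M(\nu)\le mN$ and
$$
\delta(\nu)\ge N\Big(\frac m2+\Hh(\nu_0)-\Hh(\gamma)-\varepsilon\Big).
$$
\end{proposition}

\begin{proof}
After mollification we may assume that $f_0$ has bounded derivatives of all positive orders. Let $\kappa_0=\kappa(\nu_0)\ge0$. If $m+\kappa_0=0$, the measure $\nu_0^{\otimes N}\otimes\gamma$ works by \eqref{eq.entropy}. Otherwise fix $0<\eta<\varepsilon/2$ such that $a=m+\kappa_0-3\eta>\eta$.

There is a smooth periodic function $h$ on $\R$ such that
$$
h''\ge-a,\qquad\int h'^2e^h\,ds\ge(a-\eta)\int e^h\,ds,
$$
the integrals being over one period. Indeed, $-\frac a2\dist(s,T\mathbb Z)^2$ satisfies the first condition in the sense of distributions, and the ratio of the two integrals tends to $a$ as $T\to\infty$. It suffices to fix a large $T$ and mollify.

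Let $\Theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\kappa_0-2\eta]$ and to $1$ on $[\kappa_0-\eta,\infty)$. For $x=(x_1,\dots,x_N)\in(\R^k)^N$ and $y\in\R$, put
$$
F(x)=\sum_{i=1}^Nf_0(x_i),\qquad\chi(x)=\Theta\Big(\frac{\Delta F(x)}N\Big),\qquad
\Lambda(\theta)=\log\int_\R e^{\theta h(\sqrt Ny)}d\gamma(y),
$$
and
$$
f(x,y)=F(x)+\chi(x)\,h(\sqrt Ny)-\Lambda(\chi(x)).
$$
Then $\nu=e^f\gamma$ is a probability measure whose $x$-marginal is $\nu_0^{\otimes N}$. The functions $\Lambda,\Lambda',\Lambda''$ are bounded on $[0,1]$ uniformly in $N$. Also $|\nabla_{x_i}\chi|=O(1/N)$ and $\Delta\chi=O(1)$, uniformly in $x$. It follows that
$$
\nabla_{x_i}f=\nabla f_0(x_i)+O(1/N),\qquad\partial_yf=O(\sqrt N),\qquad\Delta f\ge\Delta F-aN-O(1).
$$
In particular $\nu\in\cP(K_N)$ for large $N$. On the open set where $\Delta F<(\kappa_0-2\eta)N$ we have $f=F$, so $\Delta f\ge0$. Elsewhere $\Delta f\ge(\eta-m)N-O(1)$. Hence $M(\nu)\le mN$ for large $N$.

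Finally,
$$
\KL\nu=N\,\KL{\nu_0}+O(1),\qquad\int|\nabla_xf|^2d\nu=N\,\I(\nu_0)+O(1),
$$
while
$$
\int(\partial_yf)^2d\nu\ge N\,\nu_0^{\otimes N}(\chi=1)\,
\frac{\int(h'^2e^h)(\sqrt Ny)\,d\gamma(y)}{\int e^{h(\sqrt Ny)}\,d\gamma(y)}\ge N\big(a-\eta-o(1)\big).
$$
The last step uses the law of large numbers and the weak convergence of a rescaled periodic function to its mean. Therefore $\delta(\nu)/N\ge\delta(\nu_0)+\frac12(m+\kappa_0)-2\eta-o(1)$, and \eqref{eq.entropy} concludes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.main}]
Suppose that $\delta(\nu)\le\alpha M+\log\W(\lambda K)$ always holds. Apply it to the measures of Proposition~\ref{prop.tensor}, with $K_0\subset\R$ a segment of length $\sqrt{2\pi}\,u$ and $\nu_0=\nu_{K_0}$. The last factor of $K_N$ contributes $O(\log N)$ to $\log\W(\lambda K_N)$. Divide by $N$, let $N\to\infty$, and then let $\varepsilon\to0$. By \eqref{eq.entropy} and \eqref{eq.nuK},
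$$
\frac m2+\log(1+u)-\frac u{2(1+u)}\le\alpha m+\log(1+\lambda u)
$$
for all $m\ge0$ and $u>0$. Letting $m\to\infty$ gives $\alpha\ge1/2$. Taking $m=0$ and $u\to\infty$ gives $\log\lambda\ge-1/2$.
\end{proof}

In particular, the constant $1/\sqrt e$ is already optimal among subharmonic functions.

\begin{proof}[End of the proof of Theorem \ref{thm.width}]
By \eqref{eq.width}, only the lower bound in \eqref{eq.exact} remains. Fix $0<w'<w$. On $\R^k$ take $f_0(x)=w'\sqrt k\,|x|-c_k$, where $c_k$ is the normalizing constant, and $K_0=w'\sqrt k\,B_2^k$. Under $\gamma$, the density of $|x|/\sqrt k$ is proportional to $s^{k-1}e^{-ks^2/2}$. Laplace's method shows that, as $k\to\infty$,
$$
\frac{c_k}k\to\max_{s>0}\Big[\log s-\frac{s^2-1}2+w's\Big]=\log s_*+\frac{w's_*}2,\qquad
\int\frac{|x|}{\sqrt k}\,d\nu_0\to s_*,
$$
where $s_*-1/s_*=w'$. By the first equality in \eqref{eq.entropy},
$$
\frac{\Hh(\nu_0)-\Hh(\gamma)}k=\frac{c_k}k-\frac{w'}2\int\frac{|x|}{\sqrt k}\,d\nu_0\ \to\ \log s_*=\arsinh\frac{w'}2 .
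$$
For fixed $k$ and $\varepsilon<w-w'$, apply Proposition~\ref{prop.tensor} with $mk$ in place of $m$ and $N=\lfloor(n-1)/k\rfloor$. Add Gaussian coordinates to reach dimension $n$. For large $n$ the resulting measure satisfies $M(\nu)\le mn$ and
$$
\D(\nu)\le N\big(w'k+\varepsilon\sqrt k\big)+N^{2/3}\le wn .
$$
The lower limit in \eqref{eq.exact} is thus at least $\frac m2+\frac1k\big(\Hh(\nu_0)-\Hh(\gamma)-\varepsilon\big)$. Let $k\to\infty$, and then $w'\to w$.
\end{proof}

For Theorem~\ref{thm.order} no product structure is available, and the oscillation has to be placed inside the given set. The following lemma measures its effect.

\begin{lemma}\label{lem.osc}
Let $f_0$ and $h$ be Lipschitz, with $f_0$ convex and $|h|\le1$. Let $\nu_0$ and $\nu$ be the probability measures proportional to $e^{f_0}\gamma$ and $e^{f_0+h}\gamma$. If $E=\int(\partial_1h)^2d\nu_0\ge100$, then $\delta(\nu)\ge E/40$.
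\end{lemma}

\begin{proof}
Write $\nu=e^f\gamma$ and $J=\int(\partial_1f-x_1)^2d\nu$. For smooth $f_0$, integration by parts gives
$$
\int(\partial_1f_0-x_1)^2d\nu_0=1-\int\partial_{11}f_0\,d\nu_0\le1,
$$
and the bound extends to the general case by mollification. Since $d\nu/d\nu_0\ge e^{-2}$, the triangle inequality in $L^2(\nu_0)$ yields $J\ge e^{-2}(\sqrt E-1)^2\ge E/10\ge10$.

We conclude by a classical scaling argument (cf.\ \cite[Section 2]{ELS20}). In Euclidean form, the deficit is
$$
\delta(\nu)=\Hh(\nu)-\Hh(\gamma)+\frac12\Big(\int|\nabla f-x|^2d\nu-n\Big).
$$
Dilating the first coordinate by $\sqrt J$ adds $\frac12(\log J+1-J)$ to this quantity, which stays non-negative by Gross's inequality. Hence $\delta(\nu)\ge\frac12(J-1-\log J)\ge J/4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm.order}]
Translating $\nu$ translates the range of $\nabla f$ and changes neither $\delta(\nu)$ nor $M(\nu)$, so sets may be translated freely. Assume that the diameter $d$ of $K$ is attained in the direction $e_1$.

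If $S\subset K$ is a segment of length $d=\sqrt{2\pi}\,u$, then by \eqref{eq.nuK}
$$
\delta(\nu_S)=\log(1+u)-\frac u{1+u}\ge\frac12\Big(\frac u{1+u}\Big)^2 .
$$
This is at least a constant multiple of $\min\{d^2,1\}$. We may therefore assume that $A$ exceeds a large universal constant.

Suppose first that $M\ge\log\W(K)$. Take $f_0=0$ and $h=\cos(\omega x_1+\phi)$, with $\omega^2=A/4\le\min\{d^2/4,M\}$. Then $\nabla h$ lies in a translate of $K$ and $\Delta h\ge-M$. For one of the phases $\phi\in\{0,\pi/2\}$ we have $\int(\partial_1h)^2d\gamma\ge\omega^2/2$, and Lemma~\ref{lem.osc} gives the claim.

Suppose from now on that $M<\log\W(K)$. Let $K'=\frac12K$ and $\ell=\log\W(K')$. By concavity, $\ell\ge\frac12\log\W(K)\ge A/4$. Also $K=K'+K'$ contains a translate of $K'+[-d/4,d/4]e_1$. If $\delta(\nu_{K'})\ge\ell/10$, we are done. Otherwise, by \eqref{eq.nuK} and mollification, there is a smooth $\nu'\in\cP(K')$ with
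$$
\delta(\nu')<\frac\ell{10},\qquad\kappa(\nu')>\frac{9\ell}{10}.
$$

We use the F\"ollmer process of $\nu'$ to choose an origin in $K'$. The vector $G=\sqrt2\,(B_1-B_{1/2})$ has law $\gamma$ and is independent of $v_{1/2}$. Since $q$ is non-increasing, \eqref{eq.q1} gives $\E|v_1-v_{1/2}|^2=q(\frac12)-q(1)\le4\,\delta(\nu')$. Hence
\begin{align*}
\E\,Z_{K'-v_{1/2}}(G)&\ge\E\Big[\langle G,v_1-v_{1/2}\rangle-\frac12|v_1-v_{1/2}|^2\Big]\\
&\ge\sqrt2\int_{1/2}^1q\,dt-2\,\delta(\nu')\ \ge\ \frac{\kappa(\nu')}{\sqrt2}-2\,\delta(\nu')\ \ge\ \frac{2\ell}5 .
\end{align*}
After a translation we may thus assume that $0\in K'$ and that $Z=Z_{K'}$ satisfies $\int Z\,d\gamma\ge2\ell/5$.

Let $T$ be exponential with mean $100$, independent of $G$, and set $R(x)=\E\,Z(x+\sqrt T\,G)$. The function $R$ is convex, its gradient lies in $K'$, and the resolvent equation of the heat semigroup reads
\begin{equation}\label{eq.resolvent}
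\Delta R=\frac{R-Z}{50}.
\end{equation}
Since $Z$ is convex and $Z(0)=0$, we have $Z(sx)\ge sZ(x)$ for $s\ge1$. As $\E\sqrt T=5\sqrt\pi$, it follows that
\begin{equation}\label{eq.mass}
\log\int e^R\,d\gamma\ge\int R\,d\gamma=\E\,Z\big(\sqrt{1+T}\,G\big)\ge5\sqrt\pi\cdot\frac{2\ell}5\ge3\ell .
\end{equation}
Now let $\omega^2=A/400$, so that $\omega\le d/4$ and $\omega^2\le(\ell-2)/50$, and define
$$
f_0=\max\{R,\ Z+\ell\},\qquad f_1=\max\{R+\cos(\omega x_1+\phi),\ Z+\ell\}.
$$
Almost everywhere, $\nabla f_1\in K'+[-d/4,d/4]e_1$. On the open set $\{R>Z+\ell-2\}$, equation \eqref{eq.resolvent} gives $\Delta R\ge\omega^2$, so $f_1$ is a maximum of two subharmonic functions there. On the open set $\{R<Z+\ell-1\}$ it equals the convex function $Z+\ell$. These two sets cover $\R^n$, so $f_1$ is subharmonic. The probability measure $\nu$ proportional to $e^{f_1}\gamma$ is therefore admissible, up to translation, with $M(\nu)=0$.

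It remains to apply Lemma~\ref{lem.osc} to the convex function $f_0$ and to $h=f_1-f_0$, which satisfies $|h|\le1$. On $\Omega=\{R>Z+\ell+1\}$ we have $h=\cos(\omega x_1+\phi)$. Outside $\Omega$ we have $f_0\le Z+\ell+1$. By \eqref{eq.mass} and $\int e^Zd\gamma=e^\ell$,
$$
\nu_0(\Omega^c)\le\frac{e^{2\ell+1}}{e^{3\ell}}\le\frac12 .
$$
For one of the phases $\phi\in\{0,\pi/2\}$ we thus get $\int(\partial_1h)^2d\nu_0\ge\omega^2/4$. The lemma gives $\delta(\nu)\ge\omega^2/160$, a constant multiple of $A$.
\end{proof}

\end{document}
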